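# A short proof that noncollapsed manifolds of linear volume growth are cylindrical at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhu proved that every limit at infinity of a noncollapsed open manifold with nonnegative Ricci curvature and linear volume growth is a cylinder, and that all the cross sections have the same volume. We give a short proof, which also identifies this volume. Apart from volume convergence and the statement of the splitting theorem, it needs only one integration by parts and the intermediate value theorem.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ such that
$$\operatorname{Ric}\ge 0,\qquad \operatorname{vol}B_1(y)\ge v>0\quad\text{for all }y\in M .$$
A *limit at infinity* of $M$ is a pointed Gromov–Hausdorff limit of $(M,p_i)$, where $p_i$ diverges to infinity. A *cylinder* is a metric product $\mathbb R\times K$ with $K$ compact. Its only lines are the sets $\mathbb R\times\{k\}$, so it splits off a line in only one way. A space is $\mathrm{ncRCD}(0,N)$ if it is $\mathrm{RCD}(0,N)$ with respect to its Hausdorff measure $\mathcal H^N$.

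Put
$$V=\liminf_{R\to\infty}\frac{\operatorname{vol}B_R(o)}{R}.$$
This number does not depend on $o\in M$.

**Theorem.** *Suppose that $V<\infty$. Then $\operatorname{vol}B_R(o)/R\to V$, and every limit at infinity of $M$ is a cylinder $\mathbb R\times K$. Here $K$ is a compact $\mathrm{ncRCD}(0,n-1)$ space with $\operatorname{diam}K\le 4V/v$ and*
$$\mathcal H^{n-1}(K)=\begin{cases}V&\text{if }M\text{ contains no line},\\ V/2&\text{if }M\text{ contains a line}.\end{cases}$$

This contains the main theorem of Zhu [14, Theorem 1.2]. There $V$ is the upper limit, and the conclusions about volume are that $\mathcal H^{n-1}(K)\le nV$ and that $\mathcal H^{n-1}(K)$ is the same for all $K$.

### Previous work

Sormani [10, 11] proved that under linear volume growth the level sets of a Busemann function are compact, have nondecreasing area, and have sublinearly growing diameter. Antonelli and Pozzetta [1] proved the analogue of the Theorem for nonnegatively curved Alexandrov spaces. Zhu [14] carried their strategy over to Ricci curvature. In addition to the standard facts in Section 2, that proof uses:

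- Sormani's theorems that a Busemann function has compact level sets and, unless $M$ splits, is bounded below [10, Theorem 19 and Corollary 23];
- estimates from inside the proof of the almost splitting theorem, namely harmonic replacement, a sharp gradient bound and the almost Pythagorean theorem [14, §2.2 and Lemma 3.7];
- the Abresch–Gromoll excess estimate;
- monotonicity and convergence of the perimeters of Busemann sublevel sets [14, Proposition 3.8], for which the reader is referred to the proof of [1, Theorem 3.10].

I know of no simpler proof in the literature. Yan and Zhu [12, §1.2] outline a second route to the splitting, but it uses both Sormani's almost rigidity theorem and the diameter bound of [14].

The refinements in our statement are known or follow easily from known results. The value of $\mathcal H^{n-1}(K)$ is in [14, Corollary 4.3]. The existence of $\lim\operatorname{vol}B_R(o)/R$ is due to Zhou and J. Zhu [13]; see also [9, Appendix A]. We use none of these results.

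### What is new

The contribution is the proof, which needs none of the four ingredients listed above. As in [1, 14], we show that $M$ stays near a ray and use a monotone quantity attached to its Busemann function $b$. Three changes make the argument short.

1. We use volumes of the slabs $\{t<b<t+1\}$ in place of perimeters. A single inequality gives their monotonicity and their sharp upper bound, before the slabs are known to be bounded. Ordinary volume convergence then passes them to the limit.
2. We identify the limit of $b$ from its Lipschitz constant alone, so no harmonic approximation is needed.
3. We observe that a wide tube about the ray has compact boundary. Hence points arbitrarily far from the ray would produce a line in $M$. This removes the need for Sormani's theorems.

The whole proof is in Section 3. Section 4 is a supplement that recovers Zhu's characterizations of linear volume growth.

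## 2. Standard facts

We use the following three facts. None of them involves volume growth, and all are also used in [14].

**(A) Busemann functions** (Cheeger–Gromoll [4]). For a unit speed ray $\gamma$, let $b(y)=\lim_{t\to\infty}\big(t-d(y,\gamma(t))\big)$. Then $b$ is $1$-Lipschitz, $b(\gamma(t))=t$, and $|\nabla b|=1$ almost everywhere. In particular, its level sets have measure zero. Moreover $b$ is subharmonic:
$$\int_M\langle\nabla b,\nabla\varphi\rangle\le0\quad\text{for every compactly supported Lipschitz }\varphi\ge0 .$$

**(B) Compactness and volume convergence** (Gromov; Colding [5]; Cheeger–Colding [3]). Every sequence $(M,p_i)$ has a subsequence that converges to a proper geodesic space $(X,x)$. Along it, the volume measures converge weakly to $\mathcal H^n$, and volumes of balls converge. In particular, unit balls in $X$ have measure at least $v$.

**(C) Splitting** (Cheeger–Gromoll [4]; Cheeger–Colding [2]; Gigli [7]; De Philippis–Gigli [6]). If $M$ contains a line, it is a Riemannian product $\mathbb R\times N$. If a limit $X$ as in (B) contains a line $\ell$, then $X=\mathbb R\times K$ isometrically, with $\ell(s)=(s,k_0)$ for some $k_0\in K$. The factor $K$ is a geodesic $\mathrm{ncRCD}(0,n-1)$ space, and $\mathcal H^n=ds\otimes\mathcal H^{n-1}$.

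These facts alone do not give a line in every limit at infinity. An example of Kasue and Washio [8], discussed in [14, §1], has Euclidean volume growth and a limit at infinity that does not split.

## 3. Proof of the Theorem

Fix any ray $\gamma$. Let $b$ be its Busemann function, let $o=\gamma(0)$, and put
$$S_t=\{t<b<t+1\},\qquad m(t)=\operatorname{vol}S_t .$$

### Step 1. The function $m$ is nondecreasing, and $m\le V$.

Let $f:\mathbb R\to[0,1]$ be continuous and piecewise linear, and let $\eta_R=\max\{1-d(o,\cdot)/R,\,0\}$. Apply (A) to $\varphi=f(b)\,\eta_R$. Since $|\nabla b|=1$ and $|\nabla\eta_R|\le 1/R$, we obtain
$$\int_M f'(b)\,\eta_R\;\le\;\frac1R\int_{B_R(o)}f(b).\tag{1}$$
Note that $\eta_R$ increases to $1$ as $R\to\infty$.

Let $f_t$ equal $0$ on $(-\infty,t]$, equal $1$ on $[t+1,\infty)$, and be linear in between. For $f=f_t$, the left side of (1) increases to $m(t)$, and the right side is at most $\operatorname{vol}B_R(o)/R$. Hence $m(t)\le V$.

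Now take $f=f_s-f_t\ge 0$, where $s<t$. Then $f(b)$ vanishes outside finitely many slabs, so it is integrable, and the right side of (1) tends to $0$. The left side tends to $m(s)-m(t)$. Hence $m(s)\le m(t)$.

We write $m_\infty=\lim_{t\to\infty}m(t)\le V$.

### Step 2. Limits along $\gamma$ are cylinders $\mathbb R\times K$ with $\operatorname{diam}K\le4V/v$.

Let $t_i\to\infty$. By (B) and the Arzelà–Ascoli theorem, we may pass to a subsequence along which:

- $(M,\gamma(t_i))$ converges to a space $(X,x)$;
- the curves $s\mapsto\gamma(t_i+s)$ converge to a line $\ell$ in $X$;
- the functions $b-t_i$ converge locally uniformly to a $1$-Lipschitz function $\beta$ on $X$.

By (C), $X=\mathbb R\times K$ with $\ell(s)=(s,k_0)$, and $K$ is $\mathrm{ncRCD}(0,n-1)$. Since $\beta(u,k_0)=u$ for all $u\in\mathbb R$,
$$|\beta(s,k)-u|\le\sqrt{(s-u)^2+d(k,k_0)^2}.$$
Letting $u\to+\infty$ and $u\to-\infty$ gives $\beta(s,k)=s$.

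The level sets of $\beta$ and of $d(x,\cdot)$ have measure zero, because they meet each line $\mathbb R\times\{k\}$ in at most two points. So (B) gives, for every $\rho>0$,
$$\operatorname{vol}\big(S_{t_i}\cap B_\rho(\gamma(t_i))\big)\;\longrightarrow\;\mathcal H^n\big(((0,1)\times K)\cap B_\rho(x)\big).\tag{2}$$
The left side is at most $V$ by Step 1. Letting $\rho\to\infty$, we get $\mathcal H^{n-1}(K)\le V$.

A minimizing segment of length $L$ in $\{0\}\times K$ contains the centres of $\lfloor L/2\rfloor+1$ disjoint open unit balls of $X$. Each ball has measure at least $v$. They all lie in $(-1,1)\times K$, which has measure at most $2V$. Thus $L\le4V/v$. Since $X$ is proper, $K$ is compact.

### Step 3. If $M$ contains no line, then $h=d(\cdot,\gamma)$ is bounded.

Fix $D>4V/v$. We claim that the closed set $\Sigma=\{h=D\}$ is compact.

Otherwise there are $x_i\in\Sigma$ and $t_i\to\infty$ with $d(x_i,\gamma(t_i))=D$. Pass to a subsequence as in Step 2 along which $x_i$ also converges, say to $(s,k)\in\mathbb R\times K$. Then
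$$D=h(x_i)\le d\big(x_i,\gamma(t_i+s)\big)\longrightarrow d(k,k_0)\le\operatorname{diam}K<D,\tag{3}$$
a contradiction.

Now suppose that $h(y_i)\to\infty$. By the intermediate value theorem, a minimizing segment from $\gamma(i)$ to $y_i$ meets $\Sigma$ for all large $i$. These segments meet a fixed compact set, and both of their endpoints diverge. Hence a subsequence converges to a line in $M$, contrary to assumption.

### Step 4. Conclusion.

*Suppose that $M$ contains no line.* By Step 3, $h\le C$ for some constant $C$. If $p_i$ diverges, then $d(p_i,\gamma(t_i))\le C$ for some $t_i\to\infty$. So every limit at infinity is, up to a change of base point, one of the cylinders $\mathbb R\times K$ of Step 2.

If $\gamma(\tau)$ is a point of $\gamma$ nearest to $y\in M$, then $|b(y)-\tau|\le C$, because $b$ is $1$-Lipschitz. It follows that
$$b\ge-C,\qquad S_t\subset B_{2C+1}(\gamma(t))\quad\text{for }t\ge0 .$$
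Thus for large $\rho$, formula (2) says that $m(t_i)\to\mathcal H^{n-1}(K)$. Therefore $\mathcal H^{n-1}(K)=m_\infty$ for every $K$.

Finally, $B_R(o)\subset\{-C\le b\le R\}$. Up to measure zero, this set is covered by at most $R+C+1$ slabs, each of volume at most $m_\infty$. Hence
$$\limsup_{R\to\infty}\frac{\operatorname{vol}B_R(o)}R\le m_\infty\le V=\liminf_{R\to\infty}\frac{\operatorname{vol}B_R(o)}R .$$
So the limit exists, and $m_\infty=V$.

*Suppose that $M$ contains a line.* Then $M=\mathbb R\times N$ by (C). The limit along a ray $t\mapsto(t,y_0)$ is $M$ itself, so Step 2 shows that $N$ is compact with $\operatorname{diam}N\le 4V/v$. Translations move any point into the compact set $\{0\}\times N$. Hence every limit at infinity is isometric to $\mathbb R\times N$. Also $\operatorname{vol}B_R(o)=2R\operatorname{vol}N+O(1)$, so $\operatorname{vol}B_R(o)/R$ converges and $\operatorname{vol}N=V/2$. $\qquad\blacksquare$

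**Sources of the ideas.** The monotonicity in Step 1 is an integrated form of Sormani's [10, Lemma 20]. Testing a Laplacian comparison against a linear cutoff is a classical device, used for the distance function in [14, Lemma 3.1]. Inequality (3) is a simplified form of the first case in the proof of [14, Proposition 3.2]. The end of Step 3 is the usual construction of a line in a manifold with two ends.

## 4. Supplement: characterizations of linear volume growth

The same argument gives the other theorem in the introduction of [14], namely Theorem 1.6. The alternative "$M$ splits off a line" in that statement has to be read as "$M$ is a cylinder", as the example $\mathbb R^2$ shows. In this section we do not assume that $V<\infty$.

**Corollary.** *The following are equivalent.*

1. $\limsup_{R\to\infty}\operatorname{vol}B_R(o)/R<\infty$.
2. *$M$ is a cylinder, or $d(\cdot,\gamma)$ is bounded for every ray $\gamma$.*
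3. *$M$ is a cylinder, or $d(\cdot,\gamma)$ is bounded for some ray $\gamma$.*
4. *For some ray $\gamma$, every limit of $(M,\gamma(t_i))$ with $t_i\to\infty$ is a cylinder.*
5. *Every limit at infinity is a cylinder.*

By (C), the cross sections in 4 and 5 are automatically $\mathrm{ncRCD}(0,n-1)$.

*Proof.* Section 3 proves 1 ⇒ 2 and 1 ⇒ 5. The implications 2 ⇒ 3 and 5 ⇒ 4 are trivial.

*3 ⇒ 1.* This is clear for a cylinder. If $d(\cdot,\gamma)\le C$, then $B_R(\gamma(0))$ is covered by the balls $B_{C+1}(\gamma(j))$ with integers $0\le j\le R+C$. Their volumes are uniformly bounded by Bishop's inequality.

*4 ⇒ 3.* Suppose first that $M=\mathbb R\times N$. A limit along $\gamma$ then has the form $\mathbb R\times Y$, where $Y$ is a pointed limit of $N$. By 4, $Y$ is compact. Every pointed limit of a noncompact $N$ is unbounded, so $N$ is compact.

Suppose now that $M$ contains no line, and let $h=d(\cdot,\gamma)$. By the last paragraph of Step 3, it suffices to show that $\{h=D\}$ is compact for some $D>0$. If this fails, there are $z_i\in M$ and $t_i\ge i$ with $h(z_i)=d(z_i,\gamma(t_i))=i$. By (B) and (C), along a subsequence $(M,\gamma(t_i))$ converges to $\mathbb R\times K$, with $\gamma(t_i+s)\to(s,k_0)$. By 4, $K$ is compact.

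Fix $D>\operatorname{diam}K$. For $i>D$, let $x_i$ be the point at distance $D$ from $\gamma(t_i)$ on a minimizing segment to $z_i$. Then $h(x_i)=D$, and a subsequence of $x_i$ converges to some $(s,k)$. This gives the contradiction (3). $\qquad\blacksquare$
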